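# Spaces of metrics with a lower curvature bound: all surfaces and all $C^\gamma$ topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be any connected surface and $\lambda$ any real number. We prove that the space of complete smooth metrics on $M$ with curvature $\ge\lambda$ (or $>\lambda$), if nonempty, is homeomorphic to $\ell^2$ in the $C^\infty$ topology and to $\Sigma^\omega$ in the $C^\gamma$ topology for every finite $\gamma\ge0$. This extends theorems of Banakh and Belegradek, which concern three surfaces and exclude integer $\gamma$. We also obtain results in every higher dimension.

## 1. Introduction

Throughout, $M$ is a connected smooth manifold without boundary, of dimension $n\ge2$. Let $\mathcal R(M)$ be the set of complete smooth metrics on $M$. Let $\mathcal R_{\ge\lambda}(M)$ and $\mathcal R_{>\lambda}(M)$ be the subsets with sectional curvature $\ge\lambda$ and $>\lambda$.

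For a set $X$ of metrics and $\gamma\in[0,\infty]$, write $X^\gamma$ for $X$ with the topology of $C^\gamma$ convergence on compact sets. Let $\Sigma$ be the linear span of the Hilbert cube in $\ell^2$, and put
$$\Omega_\infty=\ell^2,\qquad \Omega_\gamma=\Sigma^\omega\quad(\gamma<\infty).$$
The symbol $\cong$ means "homeomorphic".

### Previous results

The spaces $\mathcal R^\infty_{>0}(S^2)$ and $\mathcal R^\infty_{>0}(RP^2)$ are contractible [RS]. Belegradek and Hu [BH] proved that $\mathcal R^\infty_{\ge0}(\mathbb C)\cong\ell^2$.

The strongest classification I know of is due to Banakh and Belegradek [BB]. It states that $\mathcal R^\gamma_{\ge\lambda}(M)\cong\mathcal R^\gamma_{>\lambda}(M)\cong\Omega_\gamma$, provided that **$\gamma$ is not an integer** and either $M\in\{S^2,RP^2\}$, or $M=\mathbb C$ and $\lambda=0$. Their proof needs all the metrics to be conformally equivalent. It also needs the uniformization map to be a homeomorphism, which they expect to fail for integer $\gamma$.

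Later work [Be] treats the different, Gromov–Hausdorff, space of nonnegatively curved spheres. For closed orientable 3-manifolds and the $C^\infty$ topology, Bamler and Kleiner [BK, Theorems 1.1 and 1.2] proved that the space of metrics of positive scalar curvature and the space of metrics of constant curvature $1$ are each empty or contractible.

### New results

**Theorem A.** *Let $\lambda\in\mathbb R$ and $\gamma\in[0,\infty]$. Let $X$ be $\mathcal R_{\ge\lambda}(M)$ or $\mathcal R_{>\lambda}(M)$, and suppose $X\neq\emptyset$. Then $X^\gamma\cong\Omega_\gamma$ in each of the following cases:*

1. *$n=2$, with no restriction on $M$, $\lambda$ or $\gamma$;*
2. *$n=3$, and either $\lambda<0$ or $M$ is a spherical space form;*
3. *$n\ge4$, $\lambda<0$ and $\gamma\ge1$.*

Part 1 settles the problem for surfaces. It adds all the integer topologies $C^0,C^1,C^2,\dots$. It also adds the cases that [BB] lists as beyond its method for lower bounds: the plane with $\lambda<0$, and closed surfaces with $\chi\le0$. Open surfaces of infinite type are included. In parts 2 and 3 with $\lambda<0$, the manifold need not be compact.

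**Theorem B.** *Let $M$ be closed. Let $U$ be a nonempty set of metrics that is $C^\infty$-open, diffeomorphism invariant and preserved by Ricci flow. For every finite $\gamma\ge 0$, the identity $U^\infty\to U^\gamma$ is a homotopy equivalence, and $U^\gamma\cong U^\infty\times\Sigma^\omega$.*

Combined with [BK], this shows that the space of positive scalar curvature metrics on a closed orientable 3-manifold is empty or homeomorphic to $\Sigma^\omega$, for every finite $\gamma$.

In dimension three, Theorem A omits only $\lambda=0$ on manifolds that are not spherical space forms. I do not treat that case, nor two-sided curvature bounds.

### Method and conventions

We first show that every diffeomorphism-invariant space of metrics has $\Omega_\gamma$ as a topological factor. It then suffices to prove that $X^\gamma$ is an absolute retract. We do this by constructing smoothing homotopies that respect both the curvature bound and completeness.

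From [BB] we use only the case $\lambda=0$ of the result above, and its Theorem 1.1 for the circle, which says that $\mathcal R^\gamma(S^1)\cong\Omega_\gamma$ for all $\gamma$.

Fix the following on $M$:

- an exhaustion $K_1\subset K_2\subset\cdots$ by compact smooth domains;
- a locally finite smooth partition of unity $(\eta_j)_{j\ge1}$ with compact supports;
- a smooth nonincreasing $\xi:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$;
- the cutoffs $\chi_s=\xi(s\varrho)$ for $0<s\le1$, where $\varrho\ge0$ is a smooth proper function.

The set $\mathcal R(M)$ is convex, because a metric that dominates a positive multiple of a complete metric is complete.

## 2. Reduction to the retract property

AR and ANR mean absolute retract and absolute neighborhood retract for metrizable spaces. We use four classical facts.

**(T1)** Convex subsets of metrizable locally convex spaces are ARs. Open subsets and retracts of ANRs are ANRs. A weakly contractible ANR is an AR.

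**(T2)** [Ha] A separable metrizable space $X$ is an ANR if, for every open cover, $\mathrm{id}_X$ is homotopic to a map that factors through an ANR, by a homotopy each of whose tracks lies in a member of the cover.

**(T3)** [T] If $Y$ is a Polish AR, then $Y\times\ell^2\cong\ell^2$.

**(T4)** [BM, §§2, 3, 5] Let $\mathcal M_2$ be the class of separable metrizable absolute $F_{\sigma\delta}$ spaces. If $Y\in\mathcal M_2$ is an ANR, then $Y\times\Sigma^\omega$ is a $\Sigma^\omega$-manifold. Homotopy equivalent $\Sigma^\omega$-manifolds are homeomorphic.

Partitions of unity give the following principle.

**(P)** Consider a property of pairs $(z,\varepsilon)$, with $z$ in a metrizable space, that persists when $\varepsilon>0$ decreases. If it holds near each point with a constant $\varepsilon$, then it holds everywhere with a continuous positive function $\varepsilon(z)$.

**Lemma 2.1.** *Let $X$ be separable metrizable and $Y$ an ANR. Let $a:X\times(0,1]\to Y$ and $b:Y\to X$ be continuous. Suppose that $b(a(x_i,s_i))\to x$ whenever $x_i\to x$ and $s_i\to0$. Then $X$ is an ANR. If $Y$ is an AR, so is $X$.*

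*Proof.* The map $H=b\circ a$ extends continuously by $H(x,0)=x$. Given an open cover, (P) provides a continuous $\varepsilon(x)\in(0,1]$ such that each set $H(\{x\}\times[0,\varepsilon(x)])$ lies in a member of the cover. Now apply (T2). If $Y$ is contractible, then $H(\cdot,1)$ is null-homotopic, so $X$ is contractible. ∎

Let $\mathcal T$ be the space of smooth symmetric 2-tensors on $M$. The sets in Theorems A and B are $G_\delta$ in $\mathcal T^\infty$. For positivity and the curvature conditions this is clear. Completeness says that the numbers $\operatorname{dist}_g(o,M\setminus K_j)$, for a fixed point $o$, are unbounded in $j$. Each of them is continuous in $g$, so this too is a $G_\delta$ condition.

**Proposition 2.2.** *Let $X\subset\mathcal R(M)$ be nonempty, diffeomorphism invariant and $G_\delta$ in $\mathcal T^\infty$.*

1. *If $X^\gamma$ is an AR, then $X^\gamma\cong\Omega_\gamma$.*
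2. *If $\gamma<\infty$ and $X^\gamma$ is an ANR homotopy equivalent to a Polish ANR $Z$, then $X^\gamma\cong Z\times\Sigma^\omega$.*

*Proof. Step 1: splitting off $\Omega_\gamma$.* Embed $S^1\times\mathbb R^{n-1}$ as an open subset of $M$, where $S^1=\mathbb R/\mathbb Z$. Choose $\zeta\in C_c^\infty(\mathbb R^{n-1},[0,1])$ with $\zeta(0)=1$. Let $\Lambda$ be the space of smooth positive functions on $S^1$ with integral $1$, in the $C^\gamma$ topology. For $\sigma\in\Lambda$ put
$$f_\sigma(x)=\int_0^x\sigma,\qquad \Phi_\sigma(x,y)=\big(x+\zeta(y)(f_\sigma(x)-x),\,y\big).$$
Since $1-\zeta+\zeta\sigma>0$, the map $\Phi_\sigma$ extends by the identity to a diffeomorphism of $M$. Both $\Phi_\sigma$ and $\Phi_\sigma^{-1}$ depend continuously on $\sigma$ in the $C^{\gamma+1}$ topology.

For $g\in X$, let $\sigma_g\in\Lambda$ be the $g$-speed of the loop $x\mapsto(x,0)$ divided by its length. Then $\sigma_{\Phi_\sigma^*g}=\sigma\cdot(\sigma_g\circ f_\sigma)$. Set $X_0=\{g\in X:\sigma_g=1\}$. The map
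$$X_0^\gamma\times\Lambda\to X^\gamma,\qquad(g,\sigma)\mapsto\Phi_\sigma^*g$$
is therefore a homeomorphism, with inverse $g\mapsto((\Phi_{\sigma_g}^{-1})^*g,\sigma_g)$.

Let $E$ be $C^\infty(S^1)$ with the $C^\gamma$ topology. Then $E\cong\mathcal R^\gamma(S^1)\cong\Omega_\gamma$. The map $\sigma\mapsto\log\sigma-\int\log\sigma$ identifies $\Lambda$ with the subspace $E_0\subset E$ of functions of mean zero. The linear map $E\to E_0$ given by $v\mapsto v(3x)\cos2\pi x$ has a continuous linear left inverse $f\mapsto v$, namely
$$v(3x)=\tfrac23\sum_{j=0}^2f(x+j/3)\cos2\pi(x+j/3).$$
So $E$ is a factor of $E_0$. Thus $X^\gamma\cong Y\times\Omega_\gamma$ for some space $Y$. This $Y$ is homeomorphic to a retract, hence to a closed subset, of $X^\gamma$.

*Step 2: Borel class.* The space $X^\infty$ is Polish. Let $\gamma<\infty$. By Arzelà–Ascoli, $\mathcal T^\gamma$ is the subset
$$\bigcap_{m,j}\bigcup_N\overline{\{h\in\mathcal T:\|h\|_{C^m(K_j)}\le N\}}$$
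of its completion, so it lies in $\mathcal M_2$. Closed $C^m(K_j)$-balls are $C^0$-closed in $\mathcal T$. Hence open subsets of $\mathcal T^\infty$ are $F_\sigma$ in $\mathcal T^\gamma$. It follows that $X^\gamma$ and $Y$ lie in $\mathcal M_2$.

Both assertions now follow from (T3) and (T4). ∎

## 3. Ricci–DeTurck flow in every $C^\gamma$ topology

Using this flow to smooth $C^0$ metrics is due to Simon [S]; see also [KL, Bu], and [BGI] for continuous dependence in higher Hölder norms. We prove the version we need.

By [G], $M$ has a complete metric $\bar g$ with positive injectivity radius whose curvature and all its derivatives are bounded. Let $\nabla$ be its connection and $\|\cdot\|_a$ the uniform $C^a$ norm. Let $\mathcal B$ be the set of smooth metrics $g$ with $g\ge c\bar g$ for some $c>0$ and with $\|g\|_a<\infty$ for all $a$. In the notation $\mathcal B^\gamma$, we use these *uniform* norms.

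With $W^c=g^{ab}(\Gamma^c_{ab}-\bar\Gamma^c_{ab})$, the flow is
$$\partial_tg=-2\operatorname{Ric}_g+\mathcal L_Wg
=g^{ab}\nabla_a\nabla_bg+g^{-1}*g^{-1}*\nabla g*\nabla g+g^{-1}*g*\operatorname{Rm}_{\bar g}.\tag{3.1}$$
Its solutions are Ricci flows pulled back by diffeomorphisms. By standard parabolic theory, each $g\in\mathcal B$ has a unique maximal solution $g(t)\in\mathcal B$, $0\le t<T(g)$, with bounds locally uniform in $t$. The solution continues as long as $\|g(t)\|_3$ and $\|g(t)^{-1}\|_0$ stay bounded.

We also use standard linear estimates (see [Lu], and [Am] for bounded geometry). Let $L$ be the linearization of (3.1) along a solution on $[0,T]$, and let $U(t,r)$ be its evolution operator. For $0\le a\le b$ and noninteger $\beta>0$,
$$\|U(t,r)f\|_b\le C(t-r)^{-(b-a)/2}\|f\|_a,\qquad
\Big\|\int_{t_0}^tU(t,r)F(r)\,dr\Big\|_{\beta+2}\le C\sup_{[t_0,t]}\|F\|_\beta.\tag{3.2}$$
The first consists of Bernstein's estimates and their interpolates. The second follows from the first by splitting the integral and using $C^{\beta+2}=(C^{\beta+1},C^{\beta+3})_{1/2,\infty}$.

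**Proposition 3.1.** *Let $g\in\mathcal B$, $T<T(g)$, $0\le\gamma<\infty$ and $m\in\mathbb N$. There are $\varepsilon,C>0$ with the following property. If $g'\in\mathcal B$ and $\|g'-g\|_0<\varepsilon$, then $T(g')>T$, and $h(t)=g'(t)-g(t)$ satisfies*
$$\|h(t)\|_\gamma\le C\|h(0)\|_\gamma,\qquad t^{m/2}\|h(t)\|_m\le C\|h(0)\|_0\qquad(0\le t\le T).$$

*Proof.* Work on an interval $[0,T']\subset[0,T]$ on which $g'(t)$ exists and $\|h\|_0\le\delta$, where $\delta$ is small. No constant below depends on $T'$ or $g'$.

Subtracting the two equations gives $\partial_th=g'^{ab}\nabla_a\nabla_bh+O(|h|+|\nabla h|+|\nabla h|^2)$. For small $\delta$,
$$(\partial_t-g'^{ab}\nabla_a\nabla_b)|h|^2\le-c|\nabla h|^2+C|h|(|h|+|\nabla h|+|\nabla h|^2)\le C|h|^2.$$
The maximum principle gives $\|h(t)\|_0\le C\|h(0)\|_0\le C\varepsilon$. For small $\varepsilon$, the condition $\|h\|_0\le\delta$ therefore persists on $[0,T]$ as long as $g'(t)$ exists.

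Write $\partial_th-Lh=Q$. The remainder $Q$ is a sum of terms $h*\nabla^2h$, $\nabla h*\nabla h$, $h*\nabla h$ and $h*h$, with coefficients smooth in $(x,t,h)$. The product and composition estimates, together with the interpolation inequality $\|h\|_a\|h\|_b\le C\|h\|_0\|h\|_{a+b}$, give
$$\|Q\|_\beta\le C\|h\|_0\|h\|_{\beta+2}\le C\varepsilon\|h\|_{\beta+2}.$$

Take a noninteger $\beta>0$ and $0\le a\le\beta+2$. Put $\mu=(\beta+2-a)/2$ and $N=\sup_tt^\mu\|h(t)\|_{\beta+2}$, which is finite. Duhamel's formula on $[t/2,t]$ and (3.2) give $N\le C\sup_t\|h(t)\|_a+C\varepsilon N$. So, for small $\varepsilon$,
$$N\le C\sup_t\|h(t)\|_a.\tag{3.3}$$
Taking $a=0$ and $\beta+2>m$, and interpolating, proves the second estimate.

The first estimate is already proved for $\gamma=0$. For $\gamma>0$, take $a=\gamma$ and $\max(0,\gamma-2)<\beta<\gamma$, so that $0<\mu<1$. Duhamel's formula on $[0,t]$ gives
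$$\|h(t)\|_\gamma\le C\|h(0)\|_\gamma+C\varepsilon N\int_0^t(t-r)^{\mu-1}r^{-\mu}\,dr.$$
The integral is a finite constant. By (3.3), the last term can be absorbed after taking the supremum over $t$. This proves the first estimate.

Only $\|h(0)\|_0$ was required to be small. Hence the first estimate with $\gamma=3$ and the continuation criterion give $T(g')>T$. ∎

Three consequences are immediate.

- **(F1)** $T(g)$ is lower semicontinuous on $\mathcal B^0$.
- **(F2)** For each $\gamma\in[0,\infty]$, the map $(g,t)\mapsto g(t)$ is continuous from its domain in $\mathcal B^\gamma\times[0,\infty)$ to $\mathcal B^\gamma$. Where $t>0$, it is continuous into $\mathcal B^\infty$.
- **(F3)** $t\sup_M|\sec g'(t)|\to0$ as $(g',t)\to(g,0)$ in $\mathcal B^0\times[0,\infty)$.

## 4. Closed manifolds

**Proposition 4.1.** *Let $M$ be closed, and let $U\subset X\subset\mathcal R(M)$ be diffeomorphism invariant, with $U$ open in the $C^\infty$ topology. Suppose every Ricci flow starting in $X$ lies in $U$ at all positive times. Then, for every $\gamma$, the space $X^\gamma$ is an ANR and the inclusion $U^\infty\to X^\gamma$ is a homotopy equivalence.*

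*Proof.* By (F1) and (P), choose a $C^0$-continuous function $\tau$ with $0<\tau(g)<T(g)$. Put $a(g,s)=g(s\tau(g))$. By (F2), Lemma 2.1 applies with $Y=U^\infty$ and $b$ the inclusion. For $0\le s\le1$, the same formula defines a homotopy both on $X^\gamma$ and on $U^\infty$. So $a(\cdot,1)$ is a homotopy inverse of $b$. ∎

**Theorem B** follows by taking $X=U$ and applying Proposition 2.2(2).

**Lemma 4.2.** *If $M$ is a spherical space form of dimension $2$ or $3$ and $\lambda\ge0$, then $\mathcal R^\infty_{>\lambda}(M)$ is weakly contractible.*

*Proof.* Shrinking metrics preserves $\mathcal R_{>\lambda}$ and moves any compact subset of $\mathcal R^\infty_{>0}$ into it. So we may assume $\lambda=0$. For $n=2$ the claim is in [RS, BB].

Let $n=3$. By [BK], it suffices to deform a compact set $\mathcal K\subset\mathcal R^\infty_{>0}$, within $\mathcal R^\infty_{>0}$, into the metrics of curvature $1$. This is a parametrized form of Hamilton's theorem, and we include a proof.

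Let $0=\mu_0<\mu_1\le\cdots$ be the Laplace eigenvalues of the universal cover of $(M,g)$. If $\mu_4<\mu_5$, orthonormal eigenfunctions for $\mu_1,\dots,\mu_4$ define a map $f:\widetilde M\to\mathbb R^4$, unique up to $O(4)$. Suppose also that $f$ has no zeros and $f/|f|$ is an immersion. Then the pullback of the unit sphere metric descends to a metric $r(g)$ of curvature $1$ on $M$.

The map $r$ is continuous on an open set, invariant under scaling, and natural under diffeomorphisms. It fixes the metrics of curvature $1$. Let $N$ be the set of $g$ for which $r(g)$ is defined and the segment from $g$ to $r(g)$ lies in $\mathcal R_{>0}$. Then $N$ is open, is invariant under scaling and diffeomorphisms, and contains all metrics of constant curvature. It suffices to deform $\mathcal K$ into $N$.

Write $R$ for scalar curvature. By [H1], Ricci flows starting in $\mathcal K$ keep $\sec>0$, have $\min R$ increasing strictly to infinity, and satisfy
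$$|\operatorname{Ric}-\tfrac13Rg|\le CR^{1-\delta}.\tag{4.1}$$
The constants $C,\delta>0$ depend only on initial curvature bounds, so they are uniform on $\mathcal K$. For large $A$, stop each flow when $\min R=A$. The stopping time is continuous in the initial metric. We claim that all the stopped metrics lie in $N$ if $A$ is large enough.

If not, there are such flows $g_i$ and times $t_i$ with $g_i(t_i)\notin N$ and $\min R(t_i)\to\infty$. Let $Q_i$ be the maximum of $R$ on $M\times[0,t_i]$, attained at $(x_i,t_i')$. By noncollapsing [P] and Hamilton's compactness theorem, $(M,Q_ig_i(t_i'),x_i)$ subconverges smoothly. By (4.1), the limit has constant curvature and $R=1$, so it is compact.

Since $\min R$ increases, $R/Q_i\to1$ at time $t_i$ as well. The same compactness argument shows that $Q_ig_i(t_i)$ subconverges, modulo diffeomorphisms, to a metric of constant curvature. Thus $g_i(t_i)\in N$ for some $i$, a contradiction. ∎

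**Corollary 4.3.** *Under the same hypotheses, $\mathcal R^\gamma_{\ge\lambda}(M)$ and $\mathcal R^\gamma_{>\lambda}(M)$ are ARs for every $\gamma$.*

*Proof.* For $n\le3$, Ricci flow preserves $\sec\ge0$. The least sectional curvature $k_1$ then satisfies $(\partial_t-\Delta)k_1\ge2k_1^2$ in the barrier sense. So a positive lower bound improves strictly.

If $\lambda=0$, the strong maximum principle [H2] gives $\sec>0$ for $t>0$ unless the universal cover splits off a line. That is impossible, as the cover is compact. Now apply Proposition 4.1 with $U=\mathcal R_{>\lambda}$, followed by Lemma 4.2. ∎

## 5. Negative lower bounds

By scaling we take $\lambda=-1$. Call a sequence $g_i\in\mathcal R(M)$ *good* if it converges in $\mathcal R^0(M)$ and
$$\liminf_i\ \min_K\sec g_i\ge-1\quad\text{for every compact }K.$$
The next lemma restores the exact bound on all of $M$, without any control of the metrics at infinity. Conformal cutoffs of a similar kind appear in [Ho].

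**Lemma 5.1.** *There is a continuous map $p:\mathcal R^\infty(M)\times(0,1]\to C^\infty(M)$ such that:*

1. *$0<p(g,s)\le1$ and $g/p(g,s)\in\mathcal R_{>-1}(M)$;*
2. *if $g_i$ is good and $s_i\to0$, then $p(g_i,s_i)\to1$ smoothly on compact sets.*

*Proof.* For a smooth function $v$ and a tangent 2-plane $\pi$, put
$$\begin{aligned}\kappa_g[v](\pi)&=v^2\sec_g(\pi)+v\operatorname{tr}_\pi\operatorname{Hess}_gv-|dv|_g^2\\
&=v^2\sec_g(\pi)+\tfrac12\operatorname{tr}_\pi\operatorname{Hess}_g(v^2)-\big|dv|_\pi\big|_g^2-|dv|_g^2.\end{aligned}$$
Where $v>0$, this is the sectional curvature of $v^{-2}g$. For constants $c$ we have $\kappa_g[cv]=c^2\kappa_g[v]$.

Suppose $v^2=\sum v_j^2>0$ is a locally finite sum. Cauchy–Schwarz gives $dv(e)^2\le\sum dv_j(e)^2$ for every vector $e$. The second formula for $\kappa$ then gives
$$\kappa_g[v]\ge\sum_j\kappa_g[v_j].\tag{5.1}$$

Call $v\in C_c^\infty(M,[0,1])$ a *$j$-cutoff for $g$* if $v=1-1/j$ on $K_j$ and $\kappa_g[v]>-1$ everywhere. This is an open condition on $g$. The zero function is a $1$-cutoff for every metric.

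*Claim: if $g_i$ is good and $j\ge2$ is fixed, then $g_i$ has a $j$-cutoff for all large $i$.*

Fix $o\in M$ and a large $r$, and let $d=\operatorname{dist}_{g_i}(o,\cdot)$. The limit metric is complete. So, for large $i$, the ball $\{d\le5r\}$ lies in a fixed compact set, $\sec g_i\ge-1-1/r$ on this ball, and $K_j\subset\{d<r\}$.

Hessian comparison gives $\operatorname{Hess}d\le3g_i$ in the support sense on $\{1<d<5r\}$. Greene–Wu smoothing [GW] then gives a smooth function $f$ near $\{r\le d\le4r\}$ with
$$|f-d|<1,\qquad|df|\le2,\qquad\operatorname{Hess}f\le4g_i.$$
Let $v_0=\xi(f/r)$, extended by $1$ inside this annulus and by $0$ outside it. Since $\xi'\le0$, we have $\operatorname{Hess}v_0\ge-(C/r)g_i$ and $|dv_0|\le C/r$, with $C$ absolute. Hence $\kappa_{g_i}[v_0]\ge-1-C'/r$. If $r$ was chosen large enough, $(1-1/j)v_0$ is a $j$-cutoff. This proves the claim.

For $y=(g,s)$, let $j(y)$ be the largest integer $j\le1/s$ for which $g$ has a $j$-cutoff, and choose such a cutoff $v_y$. Let $U_y$ be the open neighborhood of $y$ consisting of those $(g',s')$ for which:

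- $s'>s/2$, and $v_y$ is a $j(y)$-cutoff for $g'$;
- $|g'-g|_{\bar g}<s$ and $|\sec g'-\sec g|<s$ over $K_{\lceil1/s\rceil}$.

Take a locally finite partition of unity $(\theta_y)$ subordinate to $(U_y)$, and define
$$p(g,s)=(1-s)\sum_y\theta_y(g,s)\,v_y^2+s\sum_{j\ge1}\frac{2^{-j}\eta_j^2}{1+\max|\kappa_g[\eta_j]|}.$$
This map is continuous, and $0<p\le1$, so $g/p$ is complete. By (5.1), its sectional curvature exceeds $-1$. This proves (1).

For (2), choose any $y_i=(g_i',s_i')$ with $\theta_{y_i}(g_i,s_i)>0$. Then $s_i'<2s_i\to0$, and the definition of $U_{y_i}$ shows that $g_i'$ is good. By the claim, $j(y_i)\to\infty$. This holds for every choice of the $y_i$. So, on each compact set, the first sum is eventually a constant function, and the constant tends to $1$. The second sum is bounded in each local $C^m$ norm, independently of $g$. This proves (2). ∎

For $\gamma<1$ we need a local curvature estimate for the flow. The correction term $tR$ below follows an idea of Simon [S]. Related maximum principles appear in [BCW, LT].

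**Lemma 5.2.** *Let $n\le3$. Let $K$ be a compact subset of an open set $V$, and let $c>0$. For all sufficiently small $s>0$ the following holds. Suppose $g(t)$ solves (3.1) for $0\le t\le\tau$, where $\tau\le s$, and that on $V$*
$$g(t)\ge c\bar g,\qquad t|\sec g(t)|\le s,\qquad\sec g(0)\ge-1.$$
*Then $\sec g(t)\ge-1-45s-\sqrt s$ on $K$.*

*Proof.* Put $P=\partial_t-\Delta_g-W=\partial_t-g^{ab}\nabla_a\nabla_b$, acting on functions. Then $PR=2|\operatorname{Ric}|^2\ge0$. Let $-\ell$ be the least sectional curvature at a point. In the barrier sense,
$$P\ell\le R\ell+2\ell^2.$$
Indeed, for $n=2$ we have $P\ell=R\ell$. For $n=3$, let $k_1\le k_2\le k_3$ be the principal sectional curvatures. Hamilton's evolution equation gives
$$Pk_1\ge2(k_1^2+k_2k_3)=Rk_1-2k_1^2+2(k_2-k_1)(k_3-k_1).$$

Put $b=1+s+32t+2tR$ and $\varphi=\ell-b$. Since $|tR|\le6s$, we have $0<b\le1+45s\le2$ for small $s$. Where $\varphi>0$, we use $R\ge-6\ell$ and $Pb\ge32+2R$ to obtain
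$$P\varphi\le R\varphi+(b-2)R+2\ell^2-32\le(R+2\ell+16)\varphi\le\frac{24s}{t}\varphi.$$

Choose $\zeta\in C_c^\infty(V,[0,1])$ equal to $1$ on $K$. We claim that $\zeta^4\varphi<\sqrt t$ for $t>0$. This holds for small $t$, because $\varphi\le-s$ initially.

At a first point of equality, the spatial gradient of $\zeta^4\varphi$ vanishes, after $\ell$ is replaced by a smooth lower barrier. Consequently
$$\frac1{2\sqrt t}\le P(\zeta^4\varphi)\le\frac{24s}{\sqrt t}+C\zeta^2\varphi,$$
where $C$ depends only on $c$, $\zeta$ and $\bar g$. At that point $\varphi\le s/t$, so $\zeta^2\varphi=t^{1/4}\sqrt\varphi\le\sqrt{s/t}$. This is impossible for small $s$. Hence $\ell\le b+\sqrt t$ on $K$. ∎

**Proposition 5.3.** *Let $X$ be $\mathcal R_{\ge-1}(M)$ or $\mathcal R_{>-1}(M)$. If $\gamma\ge1$ or $n\le3$, then $X^\gamma$ is an AR.*

*Proof.* It suffices to construct a continuous map $S:X^\gamma\times(0,1]\to\mathcal R^\infty(M)$ with this property: whenever $g_i\to g$ in $X^\gamma$ and $s_i\to0$, the sequence $S(g_i,s_i)$ is good and converges to $g$ in $C^\gamma$. For then Lemma 5.1 lets us apply Lemma 2.1 with
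$$Y=\mathcal R^\infty(M)\times(0,1],\qquad a(g,s)=(S(g,s),s),\qquad b(g,s)=g/p(g,s).$$

*Case $\gamma\ge1$.* Metrize $X^\gamma$ by a distance $d$. For $y=(g_y,s_y)\in X\times(0,1]$, let
$$U_y=\{(g,s):d(g,g_y)<s_y,\ s>s_y/2\}.$$
Take a subordinate locally finite partition of unity and put $S(g,s)=\sum_y\theta_y(g,s)g_y$. This is continuous into $\mathcal R^\infty(M)$. The metrics occurring in $S(g_i,s_i)$ lie within $2s_i$ of $g_i$. By local convexity, $S(g_i,s_i)\to g$ in $C^\gamma$.

In coordinates, for fixed vectors $v,w$, consider
$$\mathcal E(g)=\operatorname{Rm}_g(v,w,w,v)+|v\wedge w|_g^2.$$
This is a linear function of $\partial^2g$, with coefficients independent of $g$, plus a continuous function of $(g,\partial g)$. It is nonnegative for every $g_y$. All the $g_y$ occurring in $S(g_i,s_i)$ tend to $g$ in $C^1$. Therefore $\mathcal E(S(g_i,s_i))\ge-o(1)$, uniformly on compact sets of points and vectors. So the sequence is good.

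*Case $\gamma<1$ and $n\le3$.* The metric $G=\chi_sg+(1-\chi_s)\bar g$ depends continuously on $(g,s)$ as an element of $\mathcal B^\gamma$. By (F1)–(F3) and (P), there is a continuous function $\tau(g,s)\in(0,s]$, smaller than $T(G)$, such that
$$\|G(t)-G\|_\gamma\le s,\qquad t|\sec G(t)|\le s\qquad(0\le t\le\tau(g,s)).$$
Put $S(g,s)=G(\tau(g,s))$. By (F2), this is continuous into $\mathcal R^\infty(M)$. On each relatively compact open set, $G_i=g_i$ for large $i$. Hence $S(g_i,s_i)\to g$ in $C^\gamma$, and Lemma 5.2 shows that the sequence is good. ∎

## 6. The plane with nonnegative curvature

The idea here is to mollify the uniformizing map and the conformal factor at the same scale. We never need the two to converge separately in the top-order norms, because their errors cancel in the metric.

Let $g_0$ be the Euclidean metric. Call a smooth metric $g$ on $\mathbb C$ *parabolic* if it is conformally equivalent to $g_0$. Its *data* are the unique pair $(\psi,u)$, with $\psi$ an orientation-preserving diffeomorphism fixing $0$ and $1$, such that $\psi^*g=e^{-2u}g_0$. In matrix form,
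$$g\circ\psi=F(u,D\psi),\qquad F(u,A)=e^{-2u}(AA^T)^{-1}.\tag{6.1}$$
All function spaces and all convergence in this section are local.

**Lemma 6.1.** *Let $g_i,g$ be parabolic, with data $(\psi_i,u_i)$ and $(\psi,u)$. Suppose $g_i\to g$ in $C^k$, where $k\ge0$ is an integer.*

1. *$\psi_i^{\pm1}\to\psi^{\pm1}$ uniformly, and $u_i\to u$ in $L^1$.*
2. *If $k\ge1$, then for every $p<\infty$ the maps $\psi_i^{\pm1}$ are bounded in $W^{k+1,p}$ and the $u_i$ are bounded in $W^{k,p}$. In particular $\psi_i^{\pm1}\to\psi^{\pm1}$ in $C^k$, and $u_i\to u$ in $C^{k-1}$.*

*Proof.* Put $\phi_i=\psi_i^{-1}$ and $\phi=\psi^{-1}$. The maps $\phi_i\circ\psi$ fix $0$ and $1$ and omit $\infty$. Their dilatations tend to $1$ on compact sets. By the compactness theorem for quasiconformal maps [LV, II.5], applied on larger and larger discs, they form a normal family whose limits are injective entire functions. Such a function fixing $0$ and $1$ is the identity. So $\phi_i\to\phi$ uniformly, and hence $\psi_i\to\psi$ uniformly.

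The components of $\phi_i$ are $g_i$-harmonic. With $a_i=\sqrt{\det g_i}\,g_i^{-1}$, and $a$ defined likewise from $g$,
$$\operatorname{div}(a_i\nabla\phi_i)=0,\qquad\operatorname{div}\big(a_i\nabla(\phi_i-\phi)\big)=\operatorname{div}\big((a-a_i)\nabla\phi\big).\tag{6.2}$$
The coefficients are equicontinuous and bounded in $C^k$. Interior $L^p$ estimates show that $\phi_i$ is bounded in $W^{k+1,p}$ and that $\phi_i\to\phi$ in $W^{1,p}$, for all $p<\infty$. Also, with $J_i=\det D\psi_i$,
$$e^{-2u_i}=J_i\cdot\sqrt{\det g_i}\circ\psi_i.\tag{6.3}$$

For a disc $B$, the integrals $\int_BJ_i=|\psi_i(B)|$ are bounded, and
$$\int_B\big|J_i^{-1}-(\det D\phi)\circ\psi_i\big|=\int_{\psi_i(B)}|\det D\phi_i-\det D\phi|\,\det D\phi_i\to0.$$
Thus $J_i\to\det D\psi$ in measure, and $J_i+J_i^{-1}$ is bounded in $L^1$. So $\log J_i$ is bounded in $L^2$ and converges in $L^1$. With (6.3), this proves (1).

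If $k\ge1$, then $\phi_i\to\phi$ in $C^k$, so the Jacobians are locally bounded below. Differentiating $D\psi_i=(D\phi_i)^{-1}\circ\psi_i$ and (6.3) proves (2). ∎

Fix a smooth radial function $\rho\ge0$ of integral $1$, supported in the unit disc. A *scale* is a smooth positive function $\tau$ with $|d\tau|\le1$. Put
$$f_\tau(z)=\int f(z+\tau(z)y)\rho(y)\,dy.$$
For a constant scale $s$, this is the usual convolution $f_s$.

Suppose $\tau(z)=t$ and $f(z+ty)=f(z)+c\hat f(y)$, with $c\in\mathbb C\setminus\{0\}$. Then
$$\frac tc\,Df_\tau(z)=\int D\hat f(y)\,(I+y\otimes d\tau(z))\,\rho(y)\,dy.\tag{6.4}$$
If $\hat f$ tends uniformly to a linear map $L$, the right side tends to $L$, uniformly over $|d\tau(z)|\le1$. This follows by integrating by parts and using $\int y\rho=0$.

**Lemma 6.2.** *Let $g_i\to g$ in $C^0$, all parabolic. Let $z_i\to z$, and let $\tau_i$ be scales with $t_i=\tau_i(z_i)\to0$. Put $A_i=D(\psi_i)_{\tau_i}(z_i)$ and $m_i=(u_i)_{\tau_i}(z_i)$. Then $\det A_i>0$ for large $i$, and $F(m_i,A_i)\to g(\psi(z))$.*

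*Proof.* Put $x_i=\psi_i(z_i)$ and $c_i=\psi_i(z_i+t_i)-x_i$. Then $x_i\to\psi(z)$ and $c_i\to0$. It suffices to treat subsequences along which $c_i/|c_i|$ converges to a rotation $O$.

Let $G_i$ be $|c_i|^{-2}$ times the pullback of $g_i$ by $w\mapsto x_i+c_iw$. These parabolic metrics converge in $C^0$ to the constant metric $G=O^Tg(\psi(z))O$. Their data are
$$\Psi_i(y)=\frac{\psi_i(z_i+t_iy)-x_i}{c_i},\qquad U_i(y)=u_i(z_i+t_iy)+\log\frac{|c_i|}{t_i}.$$
The data of $G$ are a linear map $\Psi$ and a constant $U$. Lemma 6.1(1), applied to $G_i$, and (6.4) give
$$\frac{t_i}{c_i}A_i\to\Psi,\qquad m_i+\log\frac{|c_i|}{t_i}\to U.$$
Hence $e^{m_i}A_i\to e^UO\Psi$, which has positive determinant. Therefore $F(m_i,A_i)\to OGO^T=g(\psi(z))$. ∎

**Proposition 6.3.** *Let $X$ be $\mathcal R_{\ge0}(\mathbb C)$ or $\mathcal R_{>0}(\mathbb C)$. Then $X^k$ is an AR for every integer $k\ge0$.*

*Proof.* Every $g\in X$ is parabolic [BF], and its function $u$ is subharmonic. By [BH, Theorem 1.1], for smooth subharmonic $u$ the metric $e^{-2u}g_0$ is complete if and only if
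$$\alpha(u):=\lim_{r\to\infty}\frac{\max_{|z|=r}u}{\log r}\le1.$$

*Choice of scale.* Lemmas 6.1 and 6.2, together with (P), give continuous functions $\varepsilon_j:X^0\to(0,\infty)$ with the following property. If $z\in\operatorname{supp}\eta_j$ and $\tau$ is a scale with $\tau(z)\le\varepsilon_j(g)$, then
$$\det D\psi_\tau(z)>0,\qquad|\psi_\tau(z)-\psi(z)|<1.\tag{6.5}$$
We may assume $\varepsilon_j\le2^{-j}/(1+\max|d\eta_j|)$. Choose a smooth function $\vartheta$ on $[0,\infty)$ with $\vartheta(x)=x$ near $0$, with $0\le\vartheta'\le1$, and with $\vartheta=1$ on $[2,\infty)$. Put
$$\tau(g,s)=s\,\vartheta\Big(s^{-1}\sum_j\varepsilon_j(g)\eta_j\Big).\tag{6.6}$$
This is a scale, and it depends continuously on $(g,s)$ in $C^\infty$. At each $z$ it is at most $\varepsilon_j(g)$ for some $j$ with $\eta_j(z)>0$. So (6.5) holds everywhere. Thus $\psi_\tau$ is a proper local diffeomorphism of $\mathbb C$, and hence a diffeomorphism.

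If $g_i\to g$ and $s_i\to0$, then on each compact set $\tau(g_i,s_i)\equiv s_i$ for large $i$.

*The smoothing.* Let $u_*=\frac12\log(1+|z|^2)$, and define
$$\hat\psi=\psi_{\tau(g,s)},\qquad\hat u=(1-s)u_s+su_*,\qquad a(g,s)=(\hat\psi^{-1})^*(e^{-2\hat u}g_0).$$
We have $\Delta\hat u>0$ and $\alpha(\hat u)\le1$. So $a$ takes values in $Y=\mathcal R^\infty_{>0}(\mathbb C)$, which is an AR by [BB]. By Lemma 6.1(1), $a:X^0\times(0,1]\to Y$ is continuous, since all derivatives can be put on the mollifying kernels.

We apply Lemma 2.1 with $b$ the inclusion. It remains to show that $\hat g_i=a(g_i,s_i)\to g$ in $C^k$ when $g_i\to g$ in $C^k$ and $s_i\to0$. The homeomorphisms $\hat\psi_i$ converge uniformly to $\psi$, and so their inverses converge too. It is therefore enough to prove
$$(D^j\hat g_i)\circ\hat\psi_i\to(D^jg)\circ\psi\quad\text{uniformly, for }0\le j\le k.\tag{6.7}$$

*The case $k=0$.* The proof of Lemma 6.1 bounds $e^{2|u_i|}$ in $L^1$, and hence $u_i$ in $L^8$. Thus $|(u_i)_{s_i}|\le Cs_i^{-1/4}$, so $\hat u_i-(u_i)_{s_i}\to0$ uniformly. Now (6.7) follows from (6.1) and Lemma 6.2.

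*The case $k\ge1$.* Put $w_i=(u_i,D\psi_i)$ and $\hat w_i=(\hat u_i,D\hat\psi_i)$. By Lemma 6.1, $w_i$ is bounded in $W^{k,8}$. On a fixed compact set, for large $i$,
$$\hat w_i=(w_i)_{s_i}+e_i,\qquad e_i=\big(s_i(u_*-(u_i)_{s_i}),\,0\big),\qquad\|e_i\|_{C^k}\le Cs_i^{3/4}.$$
So both $w_i$ and $\hat w_i$ converge to $w=(u,D\psi)$ in $C^{k-1}$. With (6.1), this gives (6.7) for $j<k$.

Differentiating (6.1) $k$ times gives a universal formula
$$(D^kg)\circ\psi=\mathcal A(w)D^kw+\mathcal C(w,\dots,D^{k-1}w),$$
with $\mathcal A$ and $\mathcal C$ smooth. It applies equally to $(g_i,\psi_i,w_i)$ and to $(\hat g_i,\hat\psi_i,\hat w_i)$. In both cases the $\mathcal C$-terms converge to that of $g$. Since $g_i\to g$ in $C^k$, it follows that
$$q_i:=\mathcal A(w_i)D^kw_i\to\mathcal A(w)D^kw\quad\text{uniformly}.$$
The mollifications $(q_i)_{s_i}$ have the same limit.

We finish with a commutator estimate of Friedrichs type. At a point $z$,
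$$\mathcal A(\hat w_i)D^k\hat w_i-(q_i)_{s_i}
=\int\big[\mathcal A(\hat w_i(z))-\mathcal A(w_i(z+s_iy))\big]D^kw_i(z+s_iy)\,\rho(y)\,dy+O(s_i^{3/4}).$$
By Morrey's inequality, $w_i$ is bounded in $C^{3/4}$, so the bracket is $O(s_i^{3/4})$. By Hölder's inequality,
$$\int|D^kw_i(z+s_iy)|\rho(y)\,dy=O(s_i^{-1/4}).$$
The whole difference is therefore $O(s_i^{1/2})$. This proves (6.7) for $j=k$. ∎

## 7. Flat surfaces

**Proposition 7.1.** *Let $M$ be the torus, the Klein bottle, the cylinder or the open Möbius band. Let $X$ be the set of complete flat metrics on $M$. Then $X^\gamma$ is an AR for every $\gamma$.*

*Proof.* Write $M=\mathbb C/\Gamma$, with $\Gamma$ acting freely by Euclidean isometries. Identify objects on $M$ with their lifts.

*The case $\gamma=\infty$.* For a metric $g$ on $M$ whose lift is parabolic, with data $(\psi,u)$, put
$$f^g=e^{-u(0)}\psi^{-1},\qquad r(g)=(f^g)^*g_0.$$
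Conjugating a nontrivial element of $\Gamma$ by $f^g$ gives a similarity without fixed points. Such a similarity is an isometry. So $r(g)$ descends to a metric in $X$. If $g\in X$, its lift is isometric to $g_0$, so $u$ is constant and $r(g)=g$. By Lemma 6.1, $r$ is $C^\infty$-continuous.

Let $Y$ be the convex set of metrics on $M$ that equal $g_0$ outside a compact set, with the $C^\infty$ topology. Their lifts are bi-Lipschitz to $g_0$, hence parabolic. Apply Lemma 2.1 with $a(g,s)=\chi_sg+(1-\chi_s)g_0$ and $b=r$. It shows that $X^\infty$ is an AR.

*The case $\gamma<\infty$.* Let $g_i\to g$ in $X^0$, and write $f_i=f^{g_i}$ and $f=f^g$. The functions $u_i$ are constant, so Lemma 6.1 gives $f_i\to f$ locally uniformly.

Let $z_i,\tau_i,t_i$ be as in Lemma 6.2. The maps
$$y\mapsto\big(f_i(z_i+t_iy)-f_i(z_i)\big)/t_i$$
are isometries from the metrics $g_i(z_i+t_iy)$ onto the Euclidean plane. These metrics converge locally uniformly to the constant metric $g(z)$, and so do their distance functions. Hence the maps subconverge to linear isometries from $g(z)$ to $g_0$. By (6.4),
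$$\big((f_i)_{\tau_i}^{\,*}g_0\big)(z_i)\to g(z).\tag{7.1}$$

By (7.1) and (P), we can choose the functions $\varepsilon_j$ in (6.6), now using the partition of unity on $M$, so that
$$a(g,s):=\big((f^g)_{\tau(g,s)}\big)^*g_0\ge\tfrac12g.$$
The scale is $\Gamma$-invariant and $\rho$ is radial. So $(f^g)_\tau$ has the same equivariance as $f^g$, and $a(g,s)$ descends to $M$. It is flat by construction, and complete because it dominates $g/2$. The map $a:X^0\times(0,1]\to X^\infty$ is continuous.

Let $g_i\to g$ in $X^\gamma$ and $s_i\to0$. We check that $a(g_i,s_i)\to g$ in $C^\gamma$. For $\gamma=0$ this is (7.1). For $\gamma>0$ we have $f_i\to f$ locally in $C^{\gamma+1}$:

- for noninteger $\gamma$, by Schauder estimates applied to (6.2);
- for integer $\gamma$, by Lemma 6.1(2) and the isometry equation $\partial_a\partial_bf_i=\Gamma^c_{ab}(g_i)\,\partial_cf_i$.

Hence $(f_i)_{s_i}\to f$ locally in $C^{\gamma+1}$, which gives the required convergence. Lemma 2.1 with $Y=X^\infty$ finishes the proof. ∎

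## 8. Proof of Theorem A

By Proposition 2.2, it suffices to show that $X^\gamma$ is an AR. Proposition 5.3 covers every listed case with $\lambda<0$. Corollary 4.3 covers $\lambda\ge0$ on spherical space forms of dimensions two and three.

It remains to consider a surface other than $S^2$ and $RP^2$, with $\lambda\ge0$ and $X\ne\emptyset$. By the theorems of Myers, Gauss–Bonnet and Cohn-Vossen, $\lambda=0$ and one of the following holds.

- $M=\mathbb C$. Proposition 6.3 covers integer $\gamma$, and [BB, Theorem 1.3] covers all other $\gamma$.
- $M$ is the torus, the Klein bottle, the cylinder or the open Möbius band, and $X$ is the set of complete flat metrics. Proposition 7.1 applies. ∎

## References

[Am] H. Amann, *Cauchy problems for parabolic equations in Sobolev–Slobodeckii and Hölder spaces on uniformly regular Riemannian manifolds*, J. Evol. Equ. 17 (2017).

[BB] T. Banakh, I. Belegradek, *Spaces of nonnegatively curved surfaces*, J. Math. Soc. Japan 70 (2018); arXiv:1510.07269.

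[BCW] R. Bamler, E. Cabezas-Rivas, B. Wilking, *The Ricci flow under almost non-negative curvature conditions*, Invent. Math. 217 (2019).

[Be] I. Belegradek, *The Gromov–Hausdorff hyperspace of nonnegatively curved 2-spheres*, Proc. Amer. Math. Soc. 146 (2018).

[BF] C. Blanc, F. Fiala, *Le type d'une surface et sa courbure totale*, Comment. Math. Helv. 14 (1941–42).

[BGI] E. Bahuaud, C. Guenther, J. Isenberg, *Convergence stability for Ricci flow*, arXiv:1805.00539.

[BH] I. Belegradek, J. Hu, *Connectedness properties of the space of complete nonnegatively curved planes*, Math. Ann. 362 (2015); erratum, 364 (2016).

[BK] R. Bamler, B. Kleiner, *Ricci flow and contractibility of spaces of metrics*, arXiv:1909.08710.

[BM] M. Bestvina, J. Mogilski, *Characterizing certain incomplete infinite-dimensional absolute retracts*, Michigan Math. J. 33 (1986).

[Bu] P. Burkhardt-Guim, *Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing Ricci flow*, Geom. Funct. Anal. 29 (2019).

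[G] R. Greene, *Complete metrics of bounded curvature on noncompact manifolds*, Arch. Math. 31 (1978).

[GW] R. Greene, H. Wu, *$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions*, Ann. Sci. École Norm. Sup. 12 (1979).

[H1] R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982).

[H2] R. Hamilton, *Four-manifolds with positive curvature operator*, J. Differential Geom. 24 (1986).

[Ha] O. Hanner, *Some theorems on absolute neighborhood retracts*, Ark. Mat. 1 (1951).

[Ho] R. Hochard, *Short-time existence of the Ricci flow on complete, non-collapsed 3-manifolds with Ricci curvature bounded from below*, arXiv:1603.08726.

[KL] H. Koch, T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012).

[LT] M.-C. Lee, L.-F. Tam, *Some local maximum principles along Ricci flows*, Canad. J. Math. 74 (2022).

[Lu] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

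[LV] O. Lehto, K. Virtanen, *Quasiconformal Mappings in the Plane*, Springer, 1973.

[P] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

[RS] J. Rosenberg, S. Stolz, *Metrics of positive scalar curvature and connections with surgery*, in Surveys on Surgery Theory, Vol. 2, Princeton, 2001.

[S] M. Simon, *Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature*, Comm. Anal. Geom. 10 (2002).

[T] H. Toruńczyk, *Absolute retracts as factors of normed linear spaces*, Fund. Math. 86 (1974).
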